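\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theirtheorem}{Theorem}
\renewcommand{\thetheirtheorem}{\Alph{theirtheorem}}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Recovering the Second Set in the Single Set $3k-4$ Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A,B\subseteq\Z$ be finite and nonempty, with $q=|B|-2\geq1$ and $|A+B|=|A|+|B|+r$. Grynkiewicz proved that $B$ lies in an arithmetic progression $P_B$ of at most $|B|+r+1$ terms as long as $|A+B|$ is below a sharp threshold, roughly $|A|+\sqrt{2q|A|}$. His theorem says nothing about $A$ or $A+B$, and we supply both missing conclusions. Under the same hypothesis, we cover $A$ by progressions with few holes, and improve the bound on $|P_B|$ by $|B|-1$ for each progression after the first. This answers a question of his. Up to within $7q$ of his threshold, we show that either $|P_B|\leq r+2$, or $A$ lies in a progression of at most $|A|+\pi$ terms and $A+B$ contains one of at least $|A+B|-\pi$ terms, where $\pi=\sum_{i\geq0}\max\{r+1-iq,0\}$. All three bounds are sharp. Finally, if $|A+B|\leq|A|+\sqrt{3q|A|/2}-4q$, then $A+B$ contains a progression of at least $|A|/k+|B|-1$ terms, where $k=\lfloor(|B|+r)/(|B|-1)\rfloor$. This length is attained for every $k$.
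\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $A,B\subseteq\Z$ are finite and nonempty, $A+B=\{a+b:\;a\in A,\,b\in B\}$, and the integer $r\geq-1$ is defined by
$$|A+B|=|A|+|B|+r.$$
Intervals, whether open or closed, are sets of integers. We write $x^+=\max\{x,0\}$.

When $r$ is smaller than both cardinalities, the structure of $A$, $B$ and $A+B$ is given by the $3k-4$ Theorem. Its first two conclusions are due to Freiman \cite{freiman}, Lev and Smeliansky \cite{ls} and Stanchescu \cite{stan}, and the third to Freiman \cite{freiman-ap} and to Bardaji and Grynkiewicz \cite{bg}. See also \cite[Theorem 7.1]{book}.

\begin{theirtheorem}[$3k-4$ Theorem]\label{thm-3k4}
Suppose $r\leq\min\{|A|,|B|\}-3$, with strict inequality if $A$ is a translate of $B$. Then there are arithmetic progressions $P_A\supseteq A$, $P_B\supseteq B$ and $P_C\subseteq A+B$ of the same difference with
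$$|P_A|\leq|A|+r+1,\qquad|P_B|\leq|B|+r+1,\qquad|P_C|\geq|A+B|-(r+1).$$
\end{theirtheorem}

Grynkiewicz \cite{single} showed that the conclusion for $B$ survives much longer when $A$ is large. From now on, assume $|B|\geq3$ and set
$$q=|B|-2,\qquad\pi(m)=\sum_{i\geq0}(m-iq)^+.$$

\begin{theirtheorem}[Grynkiewicz]\label{thm-single}
Suppose that
\begin{equation}\label{hyp}
|A+B|>\pi(|B|+r),\quad\mbox{or equivalently}\quad|A|>\pi(r+2).
\end{equation}
Then $B$ lies in an arithmetic progression with at most $|B|+r+1$ terms.
\end{theirtheorem}

We check in Section 2 that \eqref{hyp} is exactly the hypothesis of \cite[Theorem 1.1]{single}. It holds if $|A+B|<|A|+\sqrt{2q|A|}+q/2$, and it fails if $|A+B|\geq|A|+\sqrt{2q|A|}+q$. The analogous result for sets of reals is due to Ruzsa \cite{ruzsa}.

The threshold \eqref{hyp} cannot be relaxed, but two of the three conclusions of Theorem \ref{thm-3k4} have been lost. At the end of \cite{single}, Grynkiewicz predicts a better bound for $|P_B|$ when $A$ lies in no short progression. He also asks for a bound on $|P_A|$ when $A$ is \emph{indecomposable}, meaning that it has no partition into two nonempty sets whose sumsets with $B$ are disjoint. Among related results, Huicochea \cite{hui} treats arbitrary $r$, with different hypotheses and a weaker bound for $|P_B|$. For sets of reals, de Roton \cite{roton} finds a union of long intervals in $A+B$ beyond the range of Theorem \ref{thm-3k4}, assuming that the two measures add up to more than the larger diameter.

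To state our results, let $P_B$ be the shortest progression containing $B$, and put
$$n=|P_B|-1,\qquad h=|P_B|-|B|,\qquad r_j=r-(j-1)(|B|-1).$$
Join $a,a'\in A$ if $a+P_B$ meets $a'+P_B$, and let $c$ be the number of components of the resulting graph. Let $P_1,\ldots,P_c$ be the shortest progressions, with the difference of $P_B$, that contain these components. The sets $P_i+P_B$ are pairwise disjoint, so $c=1$ if $A$ is indecomposable. Our first theorem contains Theorem \ref{thm-single} and answers both of Grynkiewicz's remarks.

\begin{theorem}\label{thm-one}
If \eqref{hyp} holds, then
$$|P_B|\leq|B|+r_c+1\quad\mbox{and}\quad\sum_{i=1}^c|P_i|\leq|A|+\Big(1+\frac{2h}q\Big)(r_c+1)<5|A|.$$
\end{theorem}

Our main theorem is more precise when $P_B$ is long, and it also describes $A+B$. For integers $m\geq0$, let
$$\Omega(m)=\begin{cases}\pi(m)&\mbox{if }m<n,\\ m+\Lambda(m)&\mbox{if }m\geq n,\end{cases}\qquad\mbox{where}\quad\Lambda(m)=\frac{n^2}{2q}+\frac{2n(m-n)}q+5n.$$

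\begin{theorem}\label{thm-two}
Suppose $|A+B|>\Omega(|B|+r)$. Then
$$\sum_{i=1}^c|P_i|\leq|A|+\Omega(r_c+1).$$
Moreover, for some $l\geq1$, there are disjoint progressions $Q_1,\ldots,Q_l\subseteq A+B$, with the difference of $P_B$, such that
$$|P_B|\leq|B|+r_l+1\quad\mbox{and}\quad\sum_{i=1}^l|Q_i|\geq|A+B|-\Omega(r_l+1).$$
\end{theorem}

This has two consequences with exact bounds. The first reaches to within $7q$ of the threshold \eqref{hyp}. Note that $\pi(r+1)=r+1$ and $|P_B|>r+2$ when $r\leq|B|-3$, so that its conclusions are then those of Theorem \ref{thm-3k4}.

\begin{corollary}\label{cor-exact}
Suppose $|A+B|\leq|A|+\sqrt{2q|A|}-6q$. Then either $|P_B|\leq r+2$, or there are progressions $P_A\supseteq A$ and $P_C\subseteq A+B$, with the difference of $P_B$, such that
$$|P_A|\leq|A|+\pi(r+1),\qquad|P_B|\leq|B|+r+1,\qquad|P_C|\geq|A+B|-\pi(r+1).$$
\end{corollary}

The second extends the long progression of \cite{bg}, which corresponds to $k=1$.

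\begin{corollary}\label{cor-ap}
Suppose $|A+B|\leq|A|+\sqrt{3q|A|/2}-4q$, and let $k=\big\lfloor\frac{|B|+r}{|B|-1}\big\rfloor$. Then $A+B$ contains a progression, with the difference of $P_B$, having at least $|A|/k+|B|-1$ terms. Also,
$$\sum_{i=1}^c|P_i|\leq|A|+\frac{2(r_c+1)^2}{3q}+6(r_c+1).$$
\end{corollary}

The following examples show how far these bounds are optimal. In each, $M$ is a large integer.

Given $q\geq1$ and $r\geq-1$, let $n=q+2+r$ and $B=\{0\}\cup[n-q,n]$. The semigroup $\Sigma=\bigcup_{i\geq0}[i(n-q),in]$ generated by $B$ omits exactly $\pi(r+1)$ positive integers. The set $A=\Sigma\cap[0,M]$ has $|A+B|=|A|+n$ and attains the bound for $|P_A|$ in Corollary \ref{cor-exact}. The set $A=\{x\leq M:\;-x\notin\Sigma\}$ also has $|A+B|=|A|+n$, and it attains the bound for $|P_C|$. For the same $B$, a long interval together with one distant point gives a pair with $|A+B|=|A|+|B|+n-1$. This pair satisfies the first alternative of the corollary with equality, and $|P_A|$ is unbounded.

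Next let $q$ be even, $N>q/2$ and $B=\{0,N\}+[0,q/2]$. The set $A=[-M,0]\cup\{N,2N,\ldots,tN\}$ is indecomposable, with $r+1=h+tq/2$ and $|P_1|=|A|+(1+2h/q)(r+1-h)$. Letting $t\to\infty$ shows that the factor $1+2h/q$ in Theorem \ref{thm-one} is optimal. Taking $N$ large shows that the coefficient $2$ of $n(m-n)/q$ in $\Lambda$ cannot be replaced by a smaller constant.

The length in Corollary \ref{cor-ap} is attained when $B$ is an interval and $A$ consists of $k$ distant intervals of length $M$. To see how far its range could extend, take the $B$ of the last paragraph with $N$ large, and let $A=\{0,N,\ldots,(t-1)N\}+[1,(t+1)q/2]$. Then $|A|=\pi(r+2)$, and the longest progression in $A+B$ has $(t+2)q/2<|A|/k+|B|-1$ terms. So the constant $\sqrt{3/2}$ cannot be raised beyond $\sqrt2$. We have not closed this last gap; see Section 4.

\section{Preliminaries}

We may assume $\min B=0$ and $\gcd(B)=1$, so that $P_B=[0,n]$ and $h=n-q-1$. Indeed, if $\gcd(B)=D>1$, split $A$ into its classes modulo $D$, translate these into distant parts of $D\Z$, and divide both sets by $D$. This preserves $|A|$, $|B|$ and $|A+B|$, and turns the relevant progressions of difference $D$ into intervals. The set $B$ is now fixed. We put $\theta=n/q>1$ and, for any $X\subseteq\Z$,
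$$U(X)=(X+B)\setminus X,\qquad V(X)=(X+B)\setminus(X+n),\qquad\partial X=|U(X)|.$$
If $X$ is finite, then $\partial X=|V(X)|=|X+B|-|X|$. In particular, $\partial A=|B|+r$.

For real $m\geq0$, we have $\pi(m)=m+\pi(m-q)$. Also, $\pi(m)$ is the maximum of $j(m+q/2)-qj^2/2$ over integers $j\geq0$, which gives
\begin{equation}\label{pi}
\frac{m(m+q)}{2q}\leq\sum_{i\geq0}(m-iq)^+\leq\frac{(m+q/2)^2}{2q}.
\end{equation}

In \cite{single}, the integer $s\geq1$ is defined by $(s-1)sq/2+s-1<|A|\leq s(s+1)q/2+s$, and the hypothesis is $|A+B|<(|A|/s+q/2)(s+1)$. This rearranges to $|A|>\sum_{i=1}^s(\partial A-iq)$, which follows from \eqref{hyp}. Conversely, it forces $\partial A\leq(s+1)q$. If $\partial A\geq sq$, the sum then equals $\pi(r+2)$, and otherwise $\pi(r+2)\leq(s-1)sq/2<|A|$. So the two hypotheses agree. We use Theorem \ref{thm-single} in the following form: for finite $X$,
\begin{equation}\label{small}
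\partial X<n\quad\Longrightarrow\quad|X|\leq\pi(\partial X-q)\leq\frac{n^2}{2q}.
\end{equation}

We also need the bound $|X+Y|\geq|X|+|Y|-1$ for finite, nonempty $X,Y\subseteq\Z$, and Kneser's Theorem \cite[Theorem 6.1]{book}.

\begin{theirtheorem}[Kneser's Theorem]
Let $X$ and $Y$ be finite, nonempty subsets of an abelian group, and let $H=\{g:\;g+X+Y=X+Y\}$ be the stabilizer of $X+Y$. Then $|X+Y|\geq|X+H|+|Y+H|-|H|$.
\end{theirtheorem}

The next lemma is essentially the argument of Lev and Smeliansky \cite{ls}.

\begin{lemma}\label{lem-ls}
Let $Y\subseteq\Z$ be a nonempty set whose elements are distinct modulo $n$. If $Y+B$ misses a class modulo $n$, then $|Y+B|\geq2|Y|+q$.
\end{lemma}

\begin{proof}
Let bars denote images in $\Z/n\Z$, and let $H$ be the stabilizer of $\bar Y+\bar B$. Since $\bar B$ generates $\Z/n\Z$, the proper subset $\bar Y+H$ is not closed under adding $\bar B$. So there are $y\in\bar Y$ and $b\in\bar B$ with $y+b+H$ disjoint from $\bar Y$. Let $Y_0$ and $B_0$ be the parts of $Y$ and $B$ lying over $y+H$ and $b+H$. The set $Y+B$ has at least $|Y_0|+|B_0|-1$ elements over $y+b+H$, at least two over each element of $\bar Y$, and at least one over each remaining element of $\bar Y+\bar B$. By Kneser's Theorem,
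\begin{align*}
|Y+B|&\geq|Y|+|\bar Y+\bar B|-|H|+|Y_0|+|B_0|-1\\
&\geq|Y|+(|\bar Y+H|-|H|+|Y_0|)+(|\bar B+H|-|H|+|B_0|)-1\\
&\geq2|Y|+|\bar B|-1=2|Y|+q.\qedhere
\end{align*}
\end{proof}

We use two operations on sets. The first is the duality familiar from Hamidoune's isoperimetric method \cite{ham}. Let $X^*=-(\Z\setminus(X+B))$. Then $X^*+B$ is disjoint from $-X$, and therefore
\begin{equation}\label{dual}
U(X^*)\subseteq-U(X)\quad\mbox{and}\quad V(X^*)\subseteq n-V(X).
\end{equation}
For the second, call a pair of consecutive elements $x<x'$ of $X$ a \emph{long gap} if $x'-x>n$. To \emph{close} it means to translate $X\cap[x',\infty)$ so that $x'$ lands on $x$.

\begin{lemma}\label{lem-close}
If $\partial X$ is finite, then closing a long gap decreases it by at least $q+1$.
\end{lemma}

\begin{proof}
Let $X_1=X\cap(-\infty,x]$ and $X_2=(X\cap[x',\infty))-x'+x$. Since the gap is long, $\partial X=\partial X_1+\partial X_2$. Since $x+B\subseteq X_2+B$, we have $U(X_1\cup X_2)\subseteq U(X_2)\cup(U(X_1)\setminus(x+B))$. Finally, $U(X_1)$ contains $q+1$ elements of $x+B$.
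\end{proof}

\section{The Proofs}

Call $a\in X$ \emph{exposed} if $[a,a+n]\not\subseteq X+B$. The main task is to bound the size of a set whose elements are all exposed, which we do in Proposition \ref{prop-key}. We start with a double count.

\begin{lemma}\label{lem-count}
Let $X,I\subseteq\Z$, with $U(X)$ and $V(X)$ finite. The number of exposed $a\in X$ with $(a,a+n)\subseteq I$ is at most
$$\frac hq\big(|U(X)\cap I|+|V(X)\cap I|\big).$$
Moreover, if $X$ is finite, then $|X+[0,n]|\leq|X|+(1+2h/q)\,\partial X$.
\end{lemma}

\begin{proof}
Let $S=X+B$. For an exposed $a$, the set $Y=[a,a+n]\setminus S$ is nonempty and lies in $(a,a+n)$. The set $Y-B\subseteq(a-n,a+n)$ is disjoint from $X$, so it misses the class of $a$ modulo $n$. By Lemma \ref{lem-ls} applied to $-Y$, at least $q$ elements $z\in Y-B$ lie outside $Y\cup(Y-n)$. Assign each of them to $a$. If $z>a$, then $z\in U(X)\cap(a,a+n)$. If $z<a$, then $z+n\in V(X)\cap(a,a+n)$.

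Now fix an assigned $z$, and let $y_0$ and $y_1$ be the least and greatest elements of the nonempty set $(z+B)\setminus S$. If $z$ is assigned to some $a<z$, then $a<y_0<a+n$, so $y_0-a\in[0,n]\setminus B$. There are at most $h$ such $a$. Likewise, if $z$ is assigned to some $a>z$, then $y_1-a\in[0,n]\setminus B$, and there are at most $h$ such $a$. This proves the first assertion.

If $y\in(X+[0,n])\setminus S$, then $[-y,-y+n]$ meets $-X$, so $-y$ is an exposed element of $X^*$. The second assertion thus follows from \eqref{dual} and the first, applied to $X^*$ with $I=\Z$.
\end{proof}

Next we bound $|X|$ when $X+B$ misses a class modulo $n$ but $\partial X$ may exceed $n$. Given a modulus, let $\gamma_z(X)\geq0$ be the number of elements of $U(X)$ in the class $z$. The device of deleting the least element from every class is taken from \cite{single}; compare \cite{ruzsa}.

\begin{lemma}\label{lem-peel}
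If $X$ is finite and $X+B$ misses a class modulo $n$, then
$$|X|\leq\frac{n^2}{2q}+3n+\theta\sum_{z\in\Z/n\Z}(2\gamma_z(X)-3)^+.$$
\end{lemma}

\begin{proof}
Let $d\geq2$ be a divisor of $n$. Put $\eta=n/d$, let $p+1\geq2$ be the number of classes modulo $d$ that meet $B$, and put $\epsilon=q-p\eta$. Call $d$ \emph{admissible} if $\epsilon\geq0$. Since $B$ meets $q+1$ classes modulo $n$, we have $\epsilon<\eta$, and each class modulo $d$ that meets $B$ contains at least $\epsilon+1$ of its elements. Set
$$K=\frac{n^2}{2q}+n\quad\mbox{and}\quad\Gamma_d(X)=\sum_{z\in\Z/d\Z}(\gamma_z(X)-2\eta)^+.$$
We claim that if $d$ is admissible and $X+B$ misses a class modulo $d$, then
\begin{equation}\label{claim}
|X|\leq K+\theta\big((\partial X-n)^++\Gamma_d(X)+2(q-\eta)\big).
\end{equation}
The lemma follows from the admissible choice $d=n$. Indeed, $(\partial X-n)^+\leq\sum_z(\gamma_z(X)-1)^+$, and $(\gamma-1)^++(\gamma-2)^+=(2\gamma-3)^+$ for integers $\gamma$.

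We prove \eqref{claim} by induction on $|X|+d$. By \eqref{small}, we may assume $\partial X\geq n$. All classes are now taken modulo $d$. Let $X^{(0)}=X$, and obtain $X^{(j+1)}$ from $X^{(j)}$ by deleting its least element in each class that it meets. A \emph{boundary class} of a set $Y$ is one that meets $Y+B$ but not $Y$. Such a class has $\gamma_z(Y)\geq\epsilon+1$.

Each deletion step removes from the sumset its least element in every class that it meets. Hence no $\gamma_z$ increases, and $\gamma_z$ decreases for every boundary class $z$. A step deletes at most $d\leq n$ elements, so \eqref{small} gives
\begin{equation}\label{last}
\partial X^{(j+1)}<n\quad\Longrightarrow\quad|X^{(j)}|\leq K.
\end{equation}

\subsection*{Case 1:} $p\geq2$.

Let $L\geq0$ be the least integer such that $\partial X^{(L)}<n$, or $X^{(L)}$ has fewer than $p$ boundary classes, or $L=2\eta$. For $j\leq L$, we have $\partial X-\partial X^{(j)}\geq jp$, and thus
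\begin{equation}\label{steps}
|X|-|X^{(j)}|\leq jd=\theta(jp+j\epsilon/\eta)\leq\theta(\partial X-\partial X^{(j)}+2\eta).
\end{equation}
If $\partial X^{(L)}<n$, then $L\geq1$, and \eqref{last} and \eqref{steps} with $j=L-1$ give $|X|\leq K+\theta(\partial X-n+2\eta)$. This suffices, as $q\geq2\eta$. So assume $\partial X^{(L)}\geq n$. In particular, $X^{(L)}$ is nonempty.

Suppose $X^{(L)}$ has fewer than $p$ boundary classes. Let $H\leq\Z/d\Z$ be the stabilizer of the image of $X^{(L)}+B$, and let $\bar B$ be the image of $B$. The subgroup $H$ is proper, and Kneser's Theorem gives $|\bar B+H|-|H|<p$. Hence $H$ is nontrivial and $d'=d/|H|$ is admissible, with $n/d'\geq2\eta$. The set $X^{(L)}+B$ misses a class modulo $d'$, and $\Gamma_{d'}(X^{(L)})\leq\Gamma_d(X^{(L)})\leq\Gamma_d(X)$. By induction,
$$|X^{(L)}|\leq K+\theta\big(\partial X^{(L)}-n+\Gamma_d(X)+2(q-2\eta)\big).$$
Adding \eqref{steps} with $j=L$ gives \eqref{claim}.

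Otherwise $L=2\eta$. Consider a boundary class $z$ of $X$; there are at least two. If $z$ ceases to be a boundary class during the first $L$ steps, then at that step $\gamma_z$ falls by at least $\epsilon+1$, which is $\epsilon$ more than was counted above. If not, then $\gamma_z(X^{(L)})>\epsilon$ and $\gamma_z(X)\geq\gamma_z(X^{(L)})+2\eta$. In that case the contribution of $z$ to $\Gamma_d$ falls by at least $\min\{\gamma_z(X^{(L)}),2\eta\}\geq\epsilon$. Thus, in passing from $X$ to $X^{(L)}$, the quantity $\partial+\Gamma_d$ falls by at least $2\eta p+2\epsilon=2q$, while the cardinality falls by at most $2\eta d=2\theta q$. Now \eqref{claim} follows by induction.

\subsection*{Case 2:} $p=1$.

Here $q=\eta+\epsilon<2\eta$, so $d<2\theta$. The classes meeting $B$ are $0$ and a generator $\beta$ of $\Z/d\Z$. Let $t<d$ be the number of classes meeting $X$. There is at least one boundary class. If there are two or more, or if $t\leq\theta$, then $|X|-|X^{(1)}|=t\leq\theta(\partial X-\partial X^{(1)})$. We then finish by \eqref{last} if $\partial X^{(1)}<n$, and by induction otherwise.

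So assume that $t>\theta$ and that there is exactly one boundary class. After a translation, $X$ meets the classes $0,\beta,\ldots,(t-1)\beta$. For $i\in[0,t]$, let $a_i$ be the number of elements of $X$ in the class $i\beta$, and write $\gamma_i=\gamma_{i\beta}(X)$. Let $B$ have $k_0+1$ elements in the class $0$ and $k_1+1$ in the class $\beta$. Then $k_0+k_1=q$ and $k_0\leq\eta$, so $k_1\geq\epsilon$. The basic bound for integer sumsets gives $\gamma_i\geq k_0$ for $i<t$, and $a_i+\gamma_i\geq a_{i-1}+k_1$ for $i\geq1$. Since $a_t=0$, we have $|X|=\sum_{i=1}^ti(a_{i-1}-a_i)$, and so
$$|X|-\theta\,\partial X\leq\sum_{i=0}^t(i-\theta)\gamma_i-\frac{k_1t(t+1)}2.$$
For $i\leq\theta$, use $\gamma_i\geq k_0$. For $i>\theta$, use $\gamma_i\leq2\eta+(\gamma_i-2\eta)^+$ and $i-\theta<\theta$. Estimate the resulting sums by \eqref{pi}, with $1$ in place of $q$. Writing $u=t+\frac12$, we obtain
$$|X|-\theta\,\partial X\leq\theta\,\Gamma_d(X)-\frac{k_0\theta^2}2+\eta(u-\theta)^2-\frac{k_1u^2}2+\frac{k_1}8.$$
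Now $0<\eta(u-\theta)\leq\eta(d-\theta)=\theta\epsilon\leq k_1(u+\theta)/2$, so $\eta(u-\theta)^2\leq k_1(u^2-\theta^2)/2$. Therefore
$$|X|\leq\theta\big(\partial X+\Gamma_d(X)\big)-\frac{q\theta^2}2+\frac q8\leq K+\theta\big(\partial X-n+\Gamma_d(X)\big),$$
which gives \eqref{claim}.
\end{proof}

Suppose now that $X$ is finite and $X+B$ meets every class modulo $n$. Let $\lambda$ be the largest of the $n$ class minima of $X+B$, and let $\mu$ be the smallest of its $n$ class maxima. We say that a finite set $X$ \emph{has a core} if $X+B$ meets every class modulo $n$ and $\mu\geq\lambda-n$. This property passes to finite supersets, and it holds whenever $X+B$ contains $n$ consecutive integers.

In the next lemma, we glue the two ends of such a set so that their missing classes coincide. Lemma \ref{lem-peel} then handles both ends at once, and Lemma \ref{lem-count} handles the middle.

\begin{lemma}\label{lem-glue}
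If $X$ has a core, then at most $\Lambda(\partial X)$ of its elements are exposed or lie outside $[\lambda,\mu-n]$.
\end{lemma}

\begin{proof}
Let $S=X+B$. The class maxima of $S$ lie in $U(X)$, and the class minima lie in $V(X)$. Deleting them leaves sets $U'\subseteq U(X)$ and $V'\subseteq V(X)$, each of size $\partial X-n$. Define
\begin{align*}
X_1&=X\cap(-\infty,\lambda-n),&S_1&=S\cap(-\infty,\lambda),&t_1&=n-\lambda,\\
X_2&=X\cap(\mu,\infty),&S_2&=S\cap(\mu,\infty),&t_2&=-\mu,
\end{align*}
and let $Z=(X_1+t_1)\cup(X_2+t_2)$. This is a disjoint union, as the first part is negative and the second is positive. We have $Z+B\subseteq(S_1+t_1)\cup(S_2+t_2)$, and each $S_i+t_i$ meets exactly the nonzero classes modulo $n$.

Fix $z\in[1,n-1]$. For $i=1,2$, let $C_i=z-t_i+n\Z$ and $g_i=|S_i\cap C_i|-|X_i\cap C_i|$. Let $\alpha_i=1$ if $z-t_i\in S$, and $\alpha_i=0$ otherwise. Note that $z-t_1\in(\lambda-n,\lambda)$ and $z-t_2\in(\mu,\mu+n)$. If $\alpha_1=\alpha_2=1$, then $z$ belongs to both sets $S_i+t_i$. Hence
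$$\gamma_z(Z)\leq g_1+g_2-\alpha_1\alpha_2.$$
Since $\mu\geq\lambda-n$, no class maximum is below $\lambda-n$ and no class minimum is above $\mu+n$. Thus
\begin{align*}
|U'\cap C_1\cap(-\infty,\lambda-n)|&=g_1-\alpha_1,&|V'\cap C_1\cap(-\infty,\lambda)|&=g_1-1,\\
|U'\cap C_2\cap(\mu,\infty)|&=g_2-1,&|V'\cap C_2\cap(\mu+n,\infty)|&=g_2-\alpha_2.
\end{align*}
As $\alpha_1+\alpha_2\leq1+2\alpha_1\alpha_2$, these four cardinalities add up to at least $(2\gamma_z(Z)-3)^+$.

Let $w=|U(X)\cap(\lambda,\mu)|+|V(X)\cap(\lambda,\mu)|$. The elements counted here belong to $U'$ and $V'$, respectively. The three intervals used for $U'$ are pairwise disjoint, and so are the three used for $V'$. Summing over $z$ therefore gives
$$w+\sum_{z\in\Z/n\Z}(2\gamma_z(Z)-3)^+\leq2(\partial X-n).$$
By Lemma \ref{lem-peel},
$$|X_1|+|X_2|=|Z|\leq\frac{n^2}{2q}+3n+2\theta(\partial X-n)-\theta w.$$
By Lemma \ref{lem-count} with $I=(\lambda,\mu)$, at most $\theta w$ exposed elements lie in $[\lambda,\mu-n]$. Any element of $X$ outside $X_1\cup X_2\cup[\lambda,\mu-n]$ lies in $[\lambda-n,\lambda)\cup(\mu-n,\mu]$, so there are at most $2n$ of these. The three bounds add up to $\Lambda(\partial X)$.
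\end{proof}

Sets without a core are handled by an extremal argument based on the submodularity of $\partial$, in the spirit of \cite{ham}.

\begin{proposition}\label{prop-key}
Let $X$ be a finite set whose elements are all exposed, and let $m\geq\partial X$ be an integer. Then $|X|+m\leq\Omega(m)$.
\end{proposition}

\begin{proof}
If $\partial X<n$, then \eqref{small} gives both $|X|\leq\pi(m-q)=\pi(m)-m$ and $|X|\leq n^2/2q$, and the result follows. So assume $\partial X\geq n$. It is enough to prove $|X|\leq\Lambda(\partial X)$. If $X$ has a core, this is Lemma \ref{lem-glue}.

Let $\mathcal F$ be the family of finite sets $Y$ that have no core and satisfy $\partial Y\geq n$, and put $F(Y)=|Y|-\Lambda(\partial Y)$. We must show that $F\leq0$ on $\mathcal F$. Suppose not. Every element of a set $Y\in\mathcal F$ is exposed, so $|Y|\leq(2h/q)\,\partial Y$ by Lemma \ref{lem-count}. Since $\Lambda$ is affine with slope $2n/q>2h/q$, only finitely many pairs $(|Y|,\partial Y)$ occur with $F(Y)>0$. Choose $Y\in\mathcal F$ with $F(Y)$ maximal and, subject to this, with $|Y|$ maximal.

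Let $Y_\cap=Y\cap(Y+n)$, $Y_\cup=Y\cup(Y+n)$ and $S=Y+B$. Then $Y_\cap+B\subseteq S\cap(S+n)$ and $Y_\cup+B=S\cup(S+n)$. Hence $\partial Y_\cap+\partial Y_\cup\leq2\,\partial Y$, and so
$$F(Y_\cap)+F(Y_\cup)\geq2F(Y).$$
Also $|Y|-|Y_\cap|=|Y_\cup|-|Y|\in[1,\partial Y]$. If $\partial Y_\cap<n$, then \eqref{small} gives $|Y|\leq n^2/2q+\partial Y\leq\Lambda(\partial Y)$, contrary to $F(Y)>0$. Thus $Y_\cap\in\mathcal F$, whence $F(Y_\cap)\leq F(Y)$ and $F(Y_\cup)\geq F(Y)>0$.

Since $|Y_\cup|>|Y|>n^2/2q$, we have $\partial Y_\cup\geq n$ by \eqref{small}. The choice of $Y$ now forces $Y_\cup$ to have a core. In particular, $S$ meets every class modulo $n$, and the parameters of $Y$ satisfy $\mu<\lambda-n$. The parameters of $Y_\cup$ are $\lambda$ and $\mu+n$, so the interval in Lemma \ref{lem-glue} is empty for $Y_\cup$. That lemma gives $F(Y_\cup)\leq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-one}]
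The components of $A$ are separated by its $c-1$ long gaps. Close them all and translate, obtaining a set $A'$ with least element $0$ and greatest element $M$, say. Consecutive elements of $A'$ differ by at most $n$. By Lemma \ref{lem-close},
\begin{equation}\label{closed}
|A'|=|A|-(c-1),\qquad\partial A'\leq|B|+r_c,\qquad g:=|[0,M]\setminus A'|=\sum_{i=1}^c|P_i|-|A|.
\end{equation}
In particular, $r_c\geq-1$. So far we have not used \eqref{hyp}. It gives
$$|A'|>\pi(r+2)-(c-1)\geq\pi(r_c+2)\geq\pi(\partial A'-q).$$
Hence $n\leq\partial A'\leq|B|+r_c$ by \eqref{small}, which is the bound for $|P_B|$.

To bound $g$, we may assume $M\geq1$. The set $A_j=A'+\{0,M,\ldots,(j-1)M\}$ arises from $j$ distant copies of $A'$ by closing $j-1$ long gaps, so $\partial A_j\leq j(r_c+1)+q+1$. The set $A_j+[0,n]$ is an interval with $|A_j|+jg+n$ elements. Applying Lemma \ref{lem-count} and letting $j\to\infty$ gives $g\leq(1+2h/q)(r_c+1)$. Since $h\leq r_c+1$, it follows from \eqref{pi} and \eqref{hyp} that this bound is at most $4\pi(r_c+1)<4|A|$.
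\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-two}]
By Proposition \ref{prop-key} with $m=\partial A$, some element of $A$ is not exposed. Let $A'$, $M$ and $g$ be as in \eqref{closed}. Since the sets $P_i+[0,n]$ are disjoint, the corresponding element $a\in A'$ satisfies $[a,a+n]\subseteq A'+B$.

In bounding $g$, we may again assume $M\geq1$. No element of $M+B$ is the least element of $A'+B$ in its class modulo $M$. So $A'+B$ meets at most $|A'+B|-|B|\leq M-g+r_c+1$ classes modulo $M$. Let $Y\subseteq[a,a+M)$ be the set of representatives of the classes that it misses. Then $|Y|\geq g-(r_c+1)$ and $Y\subseteq(a+n,a+M)$. The set $Y-B$ lies in $(a,a+M)$ and avoids $A'+M\Z$. It therefore has at most $g$ elements and does not contain $n$ consecutive integers. Thus $\partial(-Y)\leq r_c+1$, and every element of $-Y$ is exposed. Proposition \ref{prop-key} gives
$$g\leq|Y|+r_c+1\leq\Omega(r_c+1).$$

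Now let $Q_1,\ldots,Q_l$ be those maximal intervals in $A+B$ that have at least $n$ elements. We have seen that $l\geq1$. These intervals correspond to the long gaps of the cofinite set $A^*$, and $\partial A^*\leq|B|+r$ by \eqref{dual}.

Closing all but one of these gaps gives a cofinite set $W_0$ with $\partial W_0\leq|B|+r_l$. The complement of $W_0$ meets every class modulo $n$, and its least element in each class lies in $W_0+n$. Hence $n\leq\partial W_0$, that is, $|P_B|\leq|B|+r_l+1$.

Closing the last gap gives a cofinite set $W$ with $\partial W\leq r_l+1$. Its complement has $|A+B|-\sum|Q_i|$ elements and does not contain $n$ consecutive integers. The finite set $W^*$ satisfies $W^*+B\subseteq-(\Z\setminus W)$, so all its elements are exposed, and $\partial W^*\leq r_l+1$ by \eqref{dual}. By Proposition \ref{prop-key},
\[|A+B|-\sum_{i=1}^l|Q_i|=|W^*|+\partial W\leq|W^*|+r_l+1\leq\Omega(r_l+1).\qedhere\]
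\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-exact}]
Put $E=|B|+r$. The hypothesis says that $|A|\geq(E+6q)^2/2q$, so \eqref{hyp} holds and $n\leq E$. Suppose $|P_B|\geq r+3$, that is, $E-n\leq q$. Then
$$\Lambda(E)\leq\frac{E^2}{2q}+\frac{n(E-n)}q+5n\leq\frac{E^2}{2q}+6E<|A|,$$
so Theorem \ref{thm-two} applies. Since $|B|+r_2+1=r+2$, the bounds for $|P_B|$ in Theorems \ref{thm-one} and \ref{thm-two} force $c=l=1$. Finally, $r+1<n$, so $\Omega(r+1)=\pi(r+1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-ap}]
Let $f(m)=\frac{2m^2}{3q}+5m$. From \eqref{pi} and the inequality $2nm-\frac32n^2\leq\frac23m^2$, we get $\Omega(m)\leq m+f(m)$ for all $m\geq0$. With $E=|B|+r$, the hypothesis gives
\begin{equation}\label{large}
|A|\geq\frac{2(E+4q)^2}{3q}\geq f(E)+\frac{32q}3.
\end{equation}
So Theorem \ref{thm-two} applies, and the bound for $\sum|P_i|$ follows.

Write $E=k(q+1)+\rho$ with $0\leq\rho\leq q$. Put $j=k-l$ and $m=r_l+1=j(q+1)+\rho$. Since $m\geq0$, we have $0\leq j\leq k-1$. Theorem \ref{thm-two} gives
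$$\sum_{i=1}^l|Q_i|\geq|A|+l(q+1)-(\Omega(m)-m).$$
It suffices to show that $\Omega(m)-m\leq j|A|/k$, for then the average of the $|Q_i|$ is at least $|A|/k+q+1$. If $j=0$, then $m\leq q<n$ and $\Omega(m)=m$. If $j\geq1$, then, using $f(\rho)\leq17q/3$, we have
$$\frac kjf(m)-f(E)=(k-j)\Big(\frac{f(\rho)}j-\frac{2k(q+1)^2}{3q}\Big)\leq\frac{(k-1)(17-2k)^+\,q}3\leq\frac{28q}3.$$
Together with \eqref{large}, this gives $f(m)\leq j|A|/k$, as required.
\end{proof}

\section{Concluding Remarks}

The number $\pi(r+1)$ is Castelnuovo's bound for the genus of a nondegenerate curve of degree $|B|+r$ in $\mathbb P^{|B|-1}$. Related bounds for numerical semigroups appear in the work of Dixmier \cite{dix} and Lev \cite{lev} on the Frobenius problem. That semigroups govern the two ends of the extremal sets in Theorem \ref{thm-3k4} was observed in \cite{bg}.

We conjecture that Proposition \ref{prop-key} holds with $\pi$ in place of $\Omega$. Equivalently, \eqref{hyp} alone should force $a+P_B\subseteq A+B$ for some $a\in A$. The proofs above would then give Theorem \ref{thm-two} with $\pi$ in place of $\Omega$, Corollary \ref{cor-exact} under \eqref{hyp}, and $2|A|$ in place of $5|A|$ in Theorem \ref{thm-one}.

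We have not proved this conjecture. Our bound agrees with it when $m<n$. It is at most $\pi(m)+O(m)$ when $m-n=O(q)$ or $m\geq3n$, and it is always at most $\frac43\pi(m)+O(m)$. The loss for $n<m<3n$ arises because the first two terms of $\Lambda$ are extremal for different sets $B$, namely those of the first two examples in the introduction. Our argument does not rule out a single $B$ being nearly extremal for both.

\end{document}
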